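\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dbar}{\bar\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Quasianalytic manifolds and weighted composition operators]{Embedding of quasianalytic manifolds and dynamics of weighted composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every manifold whose changes of charts belong to a quasianalytic Denjoy--Carleman or Braun--Meise--Taylor class, of Beurling or Roumieu type and with the usual stability properties, has a closed embedding of the same class into a euclidean space and is equivalent to a real analytic manifold. This extends the embedding theorem of Morrey and Grauert and answers a question of Kriegl, Michor, and Rainer. It also implies that the higher cohomology of every quasianalytic vector bundle vanishes. As an application we show that, for weighted composition operators on spaces of ultradifferentiable functions, topological mixing, chaos, and the existence of an ergodic measure with full support are equivalent. Every operator with these properties is a quasi-factor of Birkhoff's translation operator on a space of entire functions, and Abel's equation for its symbol has a solution in the given class.
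\end{abstract}

\maketitle

\section{Introduction}

Weighted composition operators $C_{w,\psi}f=w\cdot(f\circ\psi)$, where $\psi$ is a self-map of an open set $X\subseteq\R^d$ and $w$ is a scalar function, are among the basic objects of linear dynamics. We first fix the terminology. An operator $T$ on a locally convex space $E$ is \emph{transitive} if for all non-empty open sets $U,V$ some $T^m(U)$, $m\geq1$, meets $V$, and \emph{mixing} if this happens for all large $m$. It is \emph{chaotic} if it is transitive and has a dense set of periodic points. It is \emph{hypercyclic} if some orbit is dense, and \emph{frequently hypercyclic} if some orbit visits each non-empty open set at a set of times of positive lower density. Finally, $T$ is a \emph{quasi-factor} of an operator $S$ on $F$ if $TJ=JS$ for a continuous linear map $J:F\to E$ with dense range. All of the above properties pass to quasi-factors.

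The model example is Birkhoff's translation operator on the space $\mathscr{H}(\C^N)$ of entire functions, which has all these properties, see \cite{GS,MPS}. For general symbols, transitivity has been characterized on spaces of holomorphic functions in \cite{GM,Zajac}, of real analytic functions in \cite{BD1}, and of smooth functions in \cite{Przestacki}. Kalmes \cite{Kalmes} developed a common approach to such results and applied it to spaces of ultradifferentiable functions, quasianalytic or not. On these spaces $C_{w,\psi}$ is mixing exactly when $w$ has no zeros and $\psi$ is an injective local diffeomorphism which is \emph{strong run-away}, i.e.\ for each compact $K\subseteq X$ one has $\psi^m(K)\cap K=\emptyset$ for all large $m$.

These results rest on approximation on compact sets. Periodic points, eigenfunctions, and solutions of Abel's equation $\sigma\circ\psi=\sigma+1$ are of a different nature, because they solve functional equations exactly on all of $X$. They are sections of bundles over the space of orbits of $\psi$ or of one of its iterates. This space is an abstract manifold whose changes of charts are only as regular as $\psi$. In non-quasianalytic classes, sections are provided by partitions of unity. In the real analytic class one has the embedding theorem of Morrey \cite{Morrey} and Grauert \cite{Grauert}; for Abel's equation in this setting see \cite{BL,BD2}.

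For the quasianalytic classes in between there are no partitions of unity, and the changes of charts do not extend holomorphically. Manifolds of such classes are the setting of the resolution of singularities of Bierstone and Milman \cite{BM} and of the manifolds of mappings of Kriegl, Michor, and Rainer \cite{KMR1,KMR2}. The latter authors raise the question whether every such manifold is equivalent, within its class, to a real analytic one. To our knowledge it was not even known whether a connected quasianalytic manifold must carry a non-constant function of its class. The closest results concern open subsets of $\R^d$, where Heinrich and Meise \cite{HM} proved that entire functions are dense and Debrouwere and Vindas \cite{DV} solved the additive Cousin problem.\\

The purpose of this paper is to answer this question. Our main result, Theorem \ref{embedding}, says that \emph{every $d$-dimensional manifold of an ultradifferentiable class has a closed embedding of this class into $\R^{2d+1}$ and is equivalent to a real analytic manifold}. It holds for compact and non-compact manifolds, for Beurling and Roumieu type, and for classes defined by weight functions or by weight sequences. The classes are introduced in section \ref{classes}. Section \ref{splitting section} contains the analytic core, a non-linear splitting theorem for ultradifferentiable maps (Theorem \ref{splitting}). In section \ref{embedding section} we deduce the embedding theorem, together with an Oka principle for sections and a vanishing theorem for cohomology (Corollary \ref{sections}).

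In section \ref{dynamics section} we return to weighted composition operators. We show that on spaces of ultradifferentiable functions mixing, chaos, and ergodicity coincide, and that the mixing operators are precisely those which are quasi-factors of Birkhoff's operator (Theorem \ref{dynamics}). In particular they are frequently hypercyclic. This includes the spaces of Roumieu type, where Birkhoff's transitivity theorem does not apply.

Several ingredients of our proof are classical. Almost holomorphic extensions of ultradifferentiable functions go back to Dyn'kin \cite{Dynkin} and to Petzsche and Vogt \cite{PV}, and $L^2$-estimates on thin tubes to H\"ormander and Wermer \cite{HW}. The splitting theorem is modelled on Forstneri\v{c}'s lemma for biholomorphic maps \cite{Forstneric}. Solving a non-analytic problem through a sequence of analytic ones on shrinking tubes is the method of Moser and Zehnder \cite{Zehnder}. Here the width of the tubes and the rate of approximation both vary from point to point, which is what allows us to treat non-compact manifolds without leaving the class.\\

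We refer to \cite{Hirsch} for differential topology, to \cite{Hoermander} for several complex variables, and to \cite{GP} for linear dynamics. All manifolds are Hausdorff, second countable, and without boundary.

\section{Manifolds of ultradifferentiable class}\label{classes}

In order to treat both standard definitions of ultradifferentiable functions together we use the following notation.

\begin{definition}\label{weights}
A \emph{weight} is an object of one of the following two kinds. With each of them we associate numbers $M_l^a$, $a>0$, which are non-increasing in $a$.
\begin{itemize}
\item[(W)] A continuous increasing function $\omega:[0,\infty)\to[0,\infty)$ vanishing on $[0,1]$ such that $\log t=o(\omega(t))$ and $\omega(t)=o(t)$ as $t\to\infty$, the function $\varphi(\xi):=\omega(e^\xi)$ is convex, and for some $C_0,t_0\geq1$
\begin{equation}\tag{$\alpha_0$}
\omega(t')/t'\leq C_0\,\omega(t)/t\qquad(t'\geq t\geq t_0).
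\end{equation}
For real $l\geq0$ we set $M_l^a:=\sup_{t\geq1}t^le^{-a\omega(t)}$.
\item[(S)] A logarithmically convex sequence $(m_l)_{l\in\N_0}$ of positive numbers with $m_0=1$, $m_l^{1/l}\to\infty$, and $\sup_{l\geq1}(m_{l+1}/m_l)^{1/l}<\infty$. For $l\in\N_0$ we set $M_l^a:=a^{-l}\,l!\,m_l$.
\end{itemize}
A smooth function $f$ on an open set $V\subseteq\R^n$ belongs to the \emph{Roumieu class}, resp.\ the \emph{Beurling class}, of the weight if for every compact $K\subseteq V$
$$\sup_{x\in K}\sup_{\gamma\in\N_0^n}|\partial^\gamma f(x)|/M_{|\gamma|}^a<\infty$$
holds for some $a>0$, resp.\ for all $a>0$. From now on $\E$ denotes one of these classes. An \emph{$\E$-manifold} is a manifold with an atlas whose changes of charts are of class $\E$. Maps and bundles of class $\E$ are defined by means of these charts.
\end{definition}

\begin{remark}\label{standard facts}
\hspace{2em}
\begin{itemize}
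\item[i)] In case (W) we obtain the classes $\E_{\{\omega\}}$ and $\E_{(\omega)}$ of Braun, Meise, and Taylor \cite{BMT}. Apart from the real analytic class, these are all the classes occurring in \cite[Theorems 5.2 and 5.3]{Kalmes}. In case (S) we obtain the Denjoy--Carleman classes. A quasianalytic example is $m_l=(\log(e+l))^l$.
\item[ii)] The class $\E$ contains the real analytic functions and is closed under differentiation and composition. The inverse of a diffeomorphism of class $\E$ is of class $\E$. See \cite{RS}.
\item[iii)] Let $f:\Omega\to\R^n$ be a smooth embedding of an $\E$-manifold. The map $(x,v)\mapsto f(x)+v$ takes a neighborhood of the zero section of the normal bundle diffeomorphically onto a tubular neighborhood $Y$ of $f(\Omega)$. Let $r:Y\to\Omega$ be the resulting projection. If $f$ is of class $\E$ on an open set $U$, then by ii) $r$ is of class $\E$ on $r^{-1}(U)$.
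\item[iv)] Closeness of maps between manifolds refers to the strong (Whitney) $C^1$-topology. In this topology closed embeddings and diffeomorphisms form open sets, inversion of diffeomorphisms is continuous, and so is $(f,g)\mapsto f\circ g$ for proper $g$. Composition on the left with a fixed smooth map is continuous too. By Whitney's approximation theorem \cite{Whitney}, real analytic functions are dense among the smooth functions on any open subset of $\R^n$.
\end{itemize}
\end{remark}

The next proposition contains all the estimates for the weight that we need. Part a) will be used to approximate functions of class $\E$ by holomorphic functions on tubes of width about $2^{-k}$, and part b) is a converse. The numbers $b_k$ only matter in the Beurling case.

\begin{proposition}\label{weight estimates}
There is $c_0\in(0,1]$, depending only on the weight, with the following property. Let $b_0=1$ and $b_k\leq b_{k+1}\leq2b_k$ for $k\in\N_0$. Then there are non-decreasing sequences $(I_k),(J_k),(\Lambda_k)$ in $[0,\infty)$, with $I_0,J_0$ depending only on the weight, and a non-increasing sequence $(h_k)$ in $(0,1]$ such that the following hold.
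\begin{itemize}
\item[a)] Let $0<\rho\leq1$ and $N_k:=I_k+\rho J_k$. For each integer $j\in[N_k,N_{k+1}+2]$ there is $l\in\N_0$ with $j-2\leq l\leq j$ and
$$M_l^{b_{k+1}\rho}\,\frac{(c_02^{-k}\rho)^j}{j!}\leq h_ke^{-\Lambda_k\rho}.$$
\item[b)] Let $f_k$, $k\in\N_0$, be real analytic on an open set $V\subseteq\R^n$. Assume that for each compact $K\subseteq V$ there are $c,C>0$ such that every $f_k$ extends holomorphically to the polydisc of radius $c2^{-k}$ about each point of $K$ and is bounded there by $C2^{-k}h_ke^{-c\Lambda_k}$. In the Beurling case assume also $b_k\to\infty$. Then $\sum_kf_k$ is of class $\E$ on $V$.
\end{itemize}
\end{proposition}

\begin{proof}
Along with a) we show that
\begin{equation}\label{converse}
j!\,(c2^{-k})^{-j}h_ke^{-c\Lambda_k}\leq2M_j^{cb_k/2}\qquad(j,k\in\N_0,\ 0<c\leq1).
\end{equation}
This implies b). Indeed, by Cauchy's estimates $|\partial^\gamma f_k|\leq2C2^{-k}M^{cb_k/2}_{|\gamma|}$ on $K$, which settles the Roumieu case. In the Beurling case, for given $a$ we have $cb_k/2\geq a$ with finitely many exceptions, and the exceptional $f_k$ are real analytic.

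\emph{Case} (W). Put $r_k:=r_02^{-k}/b_k$, so that $r_{k+1}<r_k\leq4r_{k+1}$, and let $\tau_k$ be the largest $t$ with $\omega(t)\geq r_kt$. Here $r_0\in(0,1]$ is fixed so small that $\tau_0\geq t_0$. The definition of $\tau_k$ and $(\alpha_0)$ give
\begin{equation}\label{tau}
\omega(t)-r_kt\leq\omega(\tau_k)\quad(t\geq0),\qquad r_kt\leq4C_0\,\omega(t)\quad(t_0\leq t\leq\tau_{k+1}).
\end{equation}
Let $S_k$ be the right derivative of $\varphi$ at $\log\tau_k$ and set
$$I_k:=0,\quad J_k:=b_kS_k,\quad\Lambda_k:=b_k\omega(\tau_k)/2,\quad h_k:=1,\quad c_0:=r_0/(8C_0).$$
For $j$ as in a) let $\ell:=\min(j,N_{k+1})$ and $l:=\lfloor\ell\rfloor$. Since $N_k\leq\ell\leq N_{k+1}$, we can write $\ell=aS$ with $a\in[b_k\rho,b_{k+1}\rho]$ and $S\in[S_k,S_{k+1}]$. By the convexity of $\varphi$, the supremum defining $M_\ell^a$ is attained at some $t\in[\tau_k,\tau_{k+1}]$. Hence $M_l^{b_{k+1}\rho}\leq M_\ell^a\leq t^je^{-b_k\rho\omega(t)}$, and by (\ref{tau}) the left hand side in a) is at most
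$$\exp\big(c_02^{-k}\rho t-b_k\rho\omega(t)\big)\leq e^{-b_k\rho\omega(t)/2}\leq e^{-\Lambda_k\rho}.$$
Inequality (\ref{converse}) is trivial for $j=0$. For $j\geq1$ we use (\ref{tau}) with $t=2^kj/c$ and get $c\Lambda_k\geq cb_k\omega(t)/2-j/2$. So the left hand side of (\ref{converse}) is at most $j!\,j^{-j}e^{j/2}M_j^{cb_k/2}\leq2M_j^{cb_k/2}$.

\emph{Case} (S). Put $r_k:=2^{-k}/b_k$ and $h_k:=\min_lm_lr_k^l$, and let $I_k$ be the least $l$ at which the minimum is attained. Let $J_k:=\Lambda_k:=0$ and $c_0:=1/2$. By logarithmic convexity $(I_k)$ is non-decreasing, and $m_lr_{k+1}^l$ is non-increasing in $l$ for $l\leq I_{k+1}$. With $l:=\min(j,I_{k+1})$ the left hand side in a) is therefore at most $m_lr_{k+1}^l\leq m_{I_k}r_{k+1}^{I_k}\leq h_k$. Inequality (\ref{converse}) follows from $h_k\leq m_jr_k^j$.
\end{proof}

\section{A splitting theorem for ultradifferentiable maps}\label{splitting section}

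In this section we prove the result which will take the place of partitions of unity. For a differentiable map $F$ we write $|F|_1:=|F|+|DF|$, which is a function on the domain of $F$.

\begin{theorem}\label{splitting}
Let $Y\subseteq\R^n$ be open, let $\lambda:Y\to\R$ be smooth, and let $\theta:Y\to\R^n$ be a smooth local diffeomorphism which is of class $\E$ on $\{|\lambda|<4\}$. Then for every continuous $\varepsilon_*:Y\to(0,\infty)$ there are maps
$$\alpha:\{\lambda<1\}\to Y,\qquad\beta:\{\lambda>-1\}\to\R^n$$
of class $\E$ such that $|\alpha-\id|_1<\varepsilon_*$, $|\beta-\theta|_1<\varepsilon_*$, and $\theta\circ\alpha=\beta$ on $\{|\lambda|<1\}$.
\end{theorem}

The proof needs two preparations. We fix
$$p:=2n+2,\quad q:=2n+7,\quad Q:=3n+10,\quad\kappa:=\frac1{10+4Q},\quad s_k:=\frac{c_0}{32n}\,2^{-k}.$$
In this section $C$ denotes constants which depend only on $n$ and the weight.

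\begin{definition}
A \emph{scale} on $Y$ is a smooth function $\rho:Y\to(0,1/8]$ such that
$$|D\rho|\leq\kappa,\quad|D^2\rho|\leq\kappa,\quad2\rho\leq\operatorname{dist}(\cdot,\R^n\setminus Y),\quad\int_Y\rho\,dx\leq1,$$
and all sets $\{\rho\geq c\}$, $c>0$, are compact. We regard functions on $Y$ as functions of $z=x+iy\in Y+i\R^n$ which do not depend on $y$, and we set
$$u(z):=|y|^2/\rho(x)^2,\qquad T_s:=\{z\in Y+i\R^n;\ |y|<s\rho(x)\}\quad(0<s\leq1).$$
\end{definition}

Below every positive continuous function on $Y$ there is a scale: take $\sum_jc_j\chi_j$ with a locally finite smooth partition of unity $(\chi_j)$ with compact supports and sufficiently small $c_j>0$. We say that a statement holds \emph{for small $\rho$} if it holds for all scales below some positive continuous function. For every scale
\begin{equation}\label{slow}
|z'-z|\leq\rho(z)\quad\Longrightarrow\quad|\rho(z')-\rho(z)|\leq\kappa|z'-z|\leq\kappa\rho(z).
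\end{equation}
A map $F$ on a conjugation invariant subset of $\C^n$ is called \emph{real} if $F(\bar z)=\overline{F(z)}$. Passing from $F$ to $(F(z)+\overline{F(\bar z)})/2$ is called \emph{symmetrization}; it preserves holomorphy.

\begin{proposition}\label{dbar}
Let $\rho$ be a scale.
\begin{itemize}
\item[a)] The sets $T_s$ are pseudoconvex. If $\phi:Y\to\R$ is smooth and $|D^2\phi|\leq\rho^{-2}$, then $u+\phi$ is plurisubharmonic on $T_1$.
\item[b)] Let $G\subseteq T_{1/4}$ be open and pseudoconvex and let $g$ be a smooth $\dbar$-closed $(0,1)$-form on $G$ with $|g|\leq\varepsilon e^{-\Lambda\rho}\rho^\nu$, where $\varepsilon,\Lambda\geq0$ and $0\leq\nu\leq Q$. Then there is a smooth solution of $\dbar v=g$ on $G$ such that
$$|v(z)|\leq C\delta^{-n}\varepsilon\,e^{-3\Lambda\rho(z)/4}\rho(z)^{\nu-n}$$
whenever $0<\delta\leq1$ and the ball $B(z,\delta\rho(z))$ is contained in $G$.
\end{itemize}
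\end{proposition}

\begin{proof}
Let $LF$ be the sum of the second derivatives of $F$ in the directions $\zeta$ and $i\zeta$, where $\zeta\in\C^n$ is a unit vector. This is four times the Levi form. Direct differentiation gives on $T_1$
$$Lu\geq(2-10\kappa)\rho^{-2},\qquad|L\log\rho|\leq2\kappa\rho^{-2},\qquad L(\rho u-\rho)\geq(2-6\kappa)\rho^{-1}.$$
Hence $L(u+t\log\rho)\geq\rho^{-2}$ for $|t|\leq2Q$. This proves a), since $-\log(s^2-u)+u-\log\rho$ is a plurisubharmonic exhaustion function of $T_s$.

For b) let $\Phi:=2\Lambda(\rho u-\rho)+u+2\nu\log\rho$. Then $L\Phi\geq1$ and $|g|^2e^{-\Phi}\leq\varepsilon^2$, and $G$ has volume at most $C$. By H\"ormander's theorem \cite[Lemma 4.4.1]{Hoermander} there is a solution $v$, necessarily smooth, with
$$\int_G|v|^2e^{-\Phi}\leq8\int_G|g|^2e^{-\Phi}\leq C\varepsilon^2.$$
On $B:=B(z,\delta\rho(z))$ we have $u\leq1/16$, so $e^{\Phi/2}\leq Ce^{-3\Lambda\rho(z)/4}\rho(z)^\nu$ by (\ref{slow}). The claim now follows from the interior estimate
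$$|v(z)|\leq C\big(R^{-n}\|v\|_{L^2(B)}+R\sup_B|\dbar v|\big),$$
valid on any ball $B=B(z,R)$ in $\C^n$, see \cite{HW}.
\end{proof}

From now on $\theta$ and $\lambda$ are as in Theorem \ref{splitting}. We only consider scales which are so small that $|D^2(\lambda^2)|\leq\rho^{-2}$ and that $|D\lambda|\leq1/\rho(x)$ on $B(x,\rho(x))$ for each $x\in Y$. We set
$$G_k:=T_{4s_k}\cap\{|\lambda|<2\}.$$

\begin{proposition}\label{approximants}
For small $\rho$ there is a sequence $(b_k)$ as in Proposition \ref{weight estimates}, with $b_k\to\infty$ in the Beurling case, and there are real holomorphic maps $\beta_0:T_{4s_0}\to\C^n$ and $\theta_k:G_k\to\C^n$, $k\in\N_0$, with the following properties.
\begin{itemize}
\item[i)] $|\beta_0-\theta|_1\leq C\rho^{1/2}$ on $Y$, and $|D\beta_0|\leq1/\rho$, $|(D\beta_0)^{-1}|\leq1/\rho$ on $T_{s_0}$.
\item[ii)] $|\theta_k|\leq2/\rho$ on $G_k$, and $\theta_k\to\theta$ uniformly on $Y\cap\{|\lambda|<2\}$.
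\item[iii)] With $\theta_{-1}:=\beta_0$, $h_{-1}:=1$, and $\Lambda_{-1}:=0$, we have for all $k\in\N_0$
$$|\theta_k-\theta_{k-1}|\leq C2^{-pk}h_{k-1}e^{-3\Lambda_{k-1}\rho/4}\rho^{q+1}\quad\mbox{on }G_k.$$
\end{itemize}
\end{proposition}

\begin{proof}
We begin with the choice of $(b_k)$. For $x\in W:=Y\cap\{|\lambda|\leq3\}$ let
$$A(x,a):=\sup\{|\partial^\gamma\theta(x)|/M_l^a;\ l\in\N_0,\ l\leq|\gamma|\leq l+Q+3\}.$$
This is non-decreasing in $a$. As $\E$ is closed under differentiation, on each compact subset of $W$ it is bounded for some $a$ in the Roumieu case and for all $a$ in the Beurling case. We claim that for small $\rho$ we can achieve
\begin{equation}\label{derivatives}
A\big(x,b_{k+1}\rho(x)\big)\leq2^k/\rho(x)\qquad(x\in W,\ k\in\N_0).
\end{equation}
In the Roumieu case take $b_k:=1$. In the Beurling case let $\rho$ be so small that $\rho A(\cdot,1)\leq1$ on $W$. Since $\{b\rho\geq1\}$ is compact, $\sup_{x\in W}\rho(x)A(x,b\rho(x))$ is finite for every $b\geq1$, and it is at most $1$ for $b=1$. Thus (\ref{derivatives}) holds if $b_k$ tends to infinity slowly enough.

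Next let
$$P_j(x+iy):=\sum_{|\gamma|=j}\partial^\gamma\theta(x)\frac{(iy)^\gamma}{\gamma!},\qquad\Theta:=P_0+\ldots+P_Q.$$
Note that $i\partial_{y_\mu}P_{j+1}=-\partial_{x_\mu}P_j$. Hence $|\dbar\Theta|\leq\rho^{Q-1}$ on $T_{8s_0}$ for small $\rho$. Proposition \ref{dbar} and symmetrization give a real holomorphic $\beta_0$ with $|\beta_0-\Theta|\leq C\rho^{q+1}$ on $T_{4s_0}$. The map $\Theta$ does not depend on $\rho$, and its first order Taylor polynomial at $x\in Y$ is the holomorphic map $z\mapsto\theta(x)+D\theta(x)(z-x)$. So for small $\rho$ this polynomial differs from $\beta_0$ by at most $\rho(x)^{3/2}$ on $B(x,2s_0\rho(x))$. By Cauchy's estimates $|D\beta_0(x+iy)-D\theta(x)|\leq C\rho(x)^{1/2}$ on $T_{s_0}$. This gives i) for small $\rho$. Moreover, $|\beta_0|\leq1/\rho$ on $T_{4s_0}$ for small $\rho$.

To construct $\theta_k$ we truncate the series $\sum P_j$ at an order which depends on $x$. Fix a smooth $\chi:\R\to[0,1]$ which equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, and set
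$$N_k:=I_k+\rho J_k,\qquad\chi_{k,j}:=\chi(j-1-N_k),\qquad F_k:=\Theta+\sum_{j\geq1}\chi_{k,j}P_{Q+j}.$$
The sum is finite, $F_k$ is real, and $F_k=\theta$ on $Y$. We have
$$2\frac{\partial F_k}{\partial\bar z_\mu}=\sum_{j\geq0}\Big((\chi_{k,j}-\chi_{k,j+1})\,\partial_{x_\mu}P_{Q+j}+(\partial_{x_\mu}\chi_{k,j})\,P_{Q+j}\Big).$$
In this sum, as well as in $F_{k+1}-F_k$, only indices $j\in[N_k,N_{k+1}+2]$ contribute. For these $|D\chi_{k,j}|\leq CJ_k\leq Cj/\rho$. On $T_{8s_k}$ we have $n|y|\leq\frac12c_02^{-k}\rho$. Therefore (\ref{derivatives}) and Proposition \ref{weight estimates} a) give, for these $j$ and on $T_{8s_k}\cap\{|\lambda|\leq3\}$,
\begin{align*}
|P_{Q+j}|+|\partial_{x_\mu}P_{Q+j}|&\leq C\,\frac{2^k}\rho\,M_l^{b_{k+1}\rho}\,\frac{(n|y|)^{Q+j}}{j!}\\
&\leq C2^{-j}2^{-(Q-1)k}h_ke^{-\Lambda_k\rho}\rho^{Q-1}.
\end{align*}
Summing over $j$ we obtain on the same set
\begin{equation}\label{almost holomorphic}
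|\dbar F_k|+|F_{k+1}-F_k|\leq C2^{-(Q-1)k}h_ke^{-\Lambda_k\rho}\rho^{Q-2}.
\end{equation}
The set $T_{8s_k}\cap\{\lambda^2+u<9\}$ is pseudoconvex by Proposition \ref{dbar} a), and it contains $B(z,s_k\rho(z))$ for each $z\in G_k$. Proposition \ref{dbar} b) with $\delta=s_k$ and symmetrization yield a real holomorphic $\theta_k$ with
\begin{equation}\label{correction}
|\theta_k-F_k|\leq C2^{-pk}h_ke^{-3\Lambda_k\rho/4}\rho^{q+1}\quad\mbox{on }G_k,
\end{equation}
because $Q-1-n\geq p$ and $Q-2-n=q+1$. For $k\geq1$, iii) follows from (\ref{almost holomorphic}), (\ref{correction}), and the monotonicity of $(h_k)$ and $(\Lambda_k)$. The difference $F_0-\Theta$ only involves the $P_{Q+j}$ with $1\leq j\leq I_0+J_0+2$, a range which does not depend on $\rho$. So $|F_0-\Theta|\leq\rho^{q+1}$ on $T_{4s_0}$ for small $\rho$, which gives iii) for $k=0$. Finally, ii) follows for small $\rho$ from iii), from $|\beta_0|\leq1/\rho$, and from (\ref{correction}).
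\end{proof}

\begin{proof}[Proof of Theorem \ref{splitting}]
Let $\rho$ be a scale to which Proposition \ref{approximants} applies and put $\bar\rho:=\sup\rho$. For $0<s\leq s_0$ let
$$T_s^-:=T_s\cap\{\lambda<1+s\},\quad T_s^+:=T_s\cap\{\lambda>-1-s\},\quad T_s^0:=T_s^-\cap T_s^+.$$
If $z$ belongs to one of these sets with parameter $s-\delta$, then $B(z,\delta\rho(z)/2)$ lies in the corresponding set with parameter $s$. Cauchy's estimates will be applied on such balls, together with (\ref{slow}).

A pair of real holomorphic maps $\alpha:T_s^-\to\C^n$, $\beta:T_s^+\to\C^n$ is called \emph{$s$-admissible} if
$$|\alpha-\id|_1\leq\rho^2\quad\mbox{and}\quad|\beta-\beta_0|_1\leq\rho^2.$$
Then $|D\beta|$ and $|(D\beta)^{-1}|$ are at most $2/\rho$. Since $\alpha$ is real, $|\operatorname{Im}\alpha(x+iy)|\leq2|y|$. It follows that
\begin{equation}\label{room}
B\big(\alpha(z),s_k\rho(z)\big)\subseteq G_k\qquad(z\in T_s^0,\ s\leq s_k).
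\end{equation}
Starting with $\alpha_0:=\id$ and $\beta_0$, we shall construct $s_k$-admissible pairs $(\alpha_k,\beta_k)$ such that $\theta_{k-1}\circ\alpha_k=\beta_k$ on $T^0_{s_k}$.\\

\emph{Step 1: one Newton step.} Let $0<2\delta<s\leq s_k$ and let $(\alpha,\beta)$ be $s$-admissible. Assume that the defect $\Delta:=\theta_k\circ\alpha-\beta$ satisfies
$$|\Delta|\leq\varepsilon e^{-\Lambda\rho}\rho^q\quad\mbox{on }T_s^0,$$
where $\Lambda\geq0$ and $\delta^{-p}\varepsilon$ is less than a sufficiently small constant. We construct real holomorphic maps $\alpha',\beta'$ on $T^-_{s-2\delta}$, $T^+_{s-2\delta}$ with
\begin{align}
|\alpha'-\alpha|_1,\ |\beta'-\beta|_1&\leq C\delta^{-n-1}\varepsilon\,e^{-\Lambda\rho/2}\rho^2,\label{increment}\\
|\theta_k\circ\alpha'-\beta'|&\leq C\delta^{-p}\varepsilon^2e^{-\Lambda\rho}\rho^q.\label{quadratic}
\end{align}
Let $f:=(D\beta)^{-1}\Delta$ and $\eta:=\chi(\frac12-\lambda)$, with $\chi$ as above. Thus $\eta=0$ where $\lambda\leq-\frac12$, and $\eta=1$ where $\lambda\geq\frac12$. The maps $-\eta f$ and $(1-\eta)f$ extend by zero to $T_s^-$ and $T_s^+$, respectively. Applying $\dbar$ to them gives one closed form $g=-f\,\dbar\eta$ on $T_s$, with $|g|\leq C\varepsilon e^{-\Lambda\rho}\rho^{q-2}$. We subtract from both maps the solution of $\dbar v=g$ given by Proposition \ref{dbar}, and symmetrize. This yields real holomorphic maps $v_\pm$ on $T_s^\pm$ with $v_+-v_-=f$ on $T_s^0$ and
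$$|v_\pm|\leq C\delta^{-n}\varepsilon\,e^{-3\Lambda\rho/4}\rho^{q-n-2}\quad\mbox{on }T^\pm_{s-\delta}.$$
Define
$$\alpha':=\alpha+D\alpha\,v_-,\qquad\beta':=\beta+D\beta\,v_+.$$
As $q-n-4\geq2$, Cauchy's estimates give (\ref{increment}). On $T^0_{s-2\delta}$ we have $|\alpha'-\alpha|\leq s_k\rho/2$, because $\delta^{-p}\varepsilon$ is small. By (\ref{room}) and Proposition \ref{approximants} ii), Taylor's formula gives
$$\theta_k\circ\alpha'=\theta_k\circ\alpha+D(\theta_k\circ\alpha)\,v_-+R,\qquad|R|\leq C\delta^{-2}\rho^{-3}|v_-|^2.$$
Since $D(\theta_k\circ\alpha)=D\beta+D\Delta$ and $D\beta\,(v_+-v_-)=\Delta$, we get
$$\theta_k\circ\alpha'-\beta'=D\Delta\,v_-+R.$$
Here $|D\Delta|\leq C\delta^{-1}\varepsilon e^{-3\Lambda\rho/4}\rho^{q-1}$. As $2q-2n-7=q$, inequality (\ref{quadratic}) follows.\\

\emph{Step 2: from $k$ to $k+1$.} Suppose that $(\alpha_k,\beta_k)$ has been constructed. Its defect with respect to $\theta_k$ is $(\theta_k-\theta_{k-1})\circ\alpha_k$. By Proposition \ref{approximants} iii) and (\ref{slow}) it is bounded on $T^0_{s_k}$ by $\varepsilon_0e^{-\Lambda\rho}\rho^q$, where
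$$\varepsilon_0:=C\bar\rho\,2^{-pk}h_{k-1},\qquad\Lambda:=\Lambda_{k-1}/2.$$
We apply Step 1 repeatedly, with this $\Lambda$ and with
$$\delta_j:=2^{-j-3}s_k,\qquad\varepsilon_j:=2^{-pj}\varepsilon_0\qquad(j\in\N_0).$$
The number $\delta_j^{-p}\varepsilon_j$ is at most $C\bar\rho$, for all $j$ and $k$. So if $\bar\rho$ is small, (\ref{quadratic}) turns the bound with $\varepsilon_j$ into the bound with $\varepsilon_{j+1}$. The total loss in the parameter $s$ is $2\sum_j\delta_j=s_k-s_{k+1}$. The sum over $j$ of the right hand sides of (\ref{increment}) is at most
\begin{equation}\label{stage}
C\bar\rho\,2^{-k}h_{k-1}e^{-\Lambda_{k-1}\rho/4}\rho^2.
\end{equation}
The sum of (\ref{stage}) over all $k$ is at most $\rho^2$ if $\bar\rho$ is small. Hence, by induction, every pair that occurs is admissible, and the process never stops. For $j\to\infty$ it converges to an $s_{k+1}$-admissible pair $(\alpha_{k+1},\beta_{k+1})$ with $\theta_k\circ\alpha_{k+1}=\beta_{k+1}$. Both $|\alpha_{k+1}-\alpha_k|_1$ and $|\beta_{k+1}-\beta_k|_1$ are bounded by (\ref{stage}).\\

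\emph{Step 3: the limit.} On $Y\cap\{\lambda<1\}$ the maps $\alpha_k$ converge in $C^1$ to
$$\alpha=\alpha_1+\sum_{k\geq0}(\alpha_{k+2}-\alpha_{k+1}).$$
The $k$-th term is holomorphic on $T^-_{s_{k+2}}$ and is bounded there by $C2^{-k}h_ke^{-\Lambda_k\rho/4}$. Since $\rho$ has a positive lower bound on compact sets, Proposition \ref{weight estimates} b) shows that $\alpha$ is of class $\E$. In the same way $\beta:=\lim_k\beta_k$ is of class $\E$ on $Y\cap\{\lambda>-1\}$. We have $|\alpha-\id|_1\leq\rho^2$, so $\alpha$ maps into $Y$, and $|\beta-\theta|_1\leq C\rho^{1/2}$. Both bounds are less than $\varepsilon_*$ for small $\rho$. Finally, $\theta\circ\alpha=\beta$ on $Y\cap\{|\lambda|<1\}$ by (\ref{room}) and Proposition \ref{approximants} ii).
\end{proof}

\section{Embedding of ultradifferentiable manifolds}\label{embedding section}

We can now prove our main result.

\begin{theorem}\label{embedding}
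Let $\E$ be the Beurling class or the Roumieu class of a weight, and let $\Omega$ be an $\E$-manifold of dimension $d$.
\begin{itemize}
\item[a)] There is a closed embedding $\Omega\to\R^{2d+1}$ of class $\E$.
\item[b)] For every $\E$-manifold $\Omega'$, the maps $\Omega\to\Omega'$ of class $\E$ are dense among the smooth maps in the strong $C^1$-topology.
\item[c)] If an $\E$-manifold $\Omega'$ is diffeomorphic to $\Omega$, then there is a diffeomorphism $\Omega\to\Omega'$ of class $\E$. In particular, there is a diffeomorphism of class $\E$ from $\Omega$ onto a real analytic manifold.
\end{itemize}
\end{theorem}

\begin{proof}
Call an $\E$-manifold \emph{good} if b) holds for it with $\Omega'=\R$. By Whitney's approximation theorem, a disjoint union of chart domains is good. Every manifold is the union of finitely many open sets, each of which is a disjoint union of chart domains. For instance, take the open stars of the vertices in the barycentric subdivision of a fine triangulation, and group them by the dimension of the simplex whose barycenter they surround. To prove that all $\E$-manifolds are good, it therefore suffices to show the following.\\

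\emph{If $\Omega=U_1\cup U_2$ with good open sets $U_1,U_2$, then $\Omega$ is good.}\\

Every smooth function on $\Omega$ is a component of a smooth closed embedding $f:\Omega\to\R^n$ for some $n$, so it is enough to approximate such an $f$. Choose a smooth $\lambda_0:\Omega\to\R$ with $\lambda_0=6$ outside $U_1$ and $\lambda_0=-6$ outside $U_2$. We approximate $f$ on $U_1$ by a map of class $\E$, and join this map to $f$ with a smooth cut-off function in the region $4\leq\lambda_0\leq5$. Thus we may assume that the closed embedding $f$ is of class $\E$ on $\{\lambda_0<4\}$. In the same way we find smooth maps $g:\Omega\to\R^n$, arbitrarily close to $f$, which are of class $\E$ on $\{\lambda_0>-4\}$.

Let $r:Y'\to\Omega$ be the projection of a tubular neighborhood of $f(\Omega)$, as in Remark \ref{standard facts} iii). Choose a smooth function $\zeta$ on $\R^n$ which equals $1$ on an open neighborhood $Y$ of $f(\Omega)$ and whose support lies in $\{y\in Y';\ |y-f(r(y))|\leq1\}$. Set
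$$\theta:=\id+\zeta\cdot\big((g-f)\circ r\big):\R^n\to\R^n,\qquad\lambda:=\lambda_0\circ r:Y\to\R.$$
The map $r$ is proper on the support of $\zeta$. So we can fix $g$ so close to $f$ that $|D\theta-I|\leq1/2$ everywhere. Then $\theta$ is a smooth diffeomorphism of $\R^n$ with $\theta\circ f=g$. It is of class $\E$ on $Y\cap\{|\lambda|<4\}$, because $r$ is of class $\E$ on this set and $f,g$ are of class $\E$ on $\{|\lambda_0|<4\}$.

Let $\alpha,\beta$ be given by Theorem \ref{splitting}. The formulas
$$\Gamma:=\alpha\ \mbox{ on }\{\lambda<1\},\qquad\Gamma:=\theta^{-1}\circ\beta\ \mbox{ on }\{\lambda>-1\}$$
define a smooth map on $Y$, which is as close to the identity as we wish if $\varepsilon_*$ is small. By Remark \ref{standard facts} iv) we can therefore arrange that $\Gamma$ is a diffeomorphism of $Y$, that
$$\tilde f:=\Gamma^{-1}\circ f$$
lies in a prescribed neighborhood of $f$, and that $|\lambda\circ\tilde f-\lambda_0|<1$.

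We claim that $\tilde f$ is of class $\E$. Let $x\in\Omega$. If $\lambda(\tilde f(x))<1$, then $\lambda_0(x)<2$, so near $x$ the map $\alpha\circ\tilde f=f$ is of class $\E$. If $\lambda(\tilde f(x))>-1$, then $\lambda_0(x)>-2$, so near $x$ the map $\beta\circ\tilde f=\theta\circ f=g$ is of class $\E$. As $\alpha$ and $\beta$ are local diffeomorphisms of class $\E$, the claim follows from Remark \ref{standard facts} ii). Hence every $\E$-manifold is good.\\

Now a) follows by approximating a smooth closed embedding into $\R^{2d+1}$. For b) we embed $\Omega'$ by a), approximate the components of the given map, and compose with the projection of a tubular neighborhood of $\Omega'$, which is of class $\E$. The first part of c) follows from b), since diffeomorphisms form an open set. For the second part, recall that every smooth manifold is diffeomorphic to a real analytic one, see \cite{Hirsch}, and that real analytic manifolds are $\E$-manifolds.
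\end{proof}

\begin{corollary}\label{sections}
Let $\Omega$ be an $\E$-manifold.
\begin{itemize}
\item[a)] $\Omega$ carries a complete Riemannian metric of class $\E$.
\item[b)] Let $\pi:Z\to\Omega$ be a map of class $\E$ between $\E$-manifolds. Every smooth section of $\pi$ can be approximated by sections of class $\E$ in the strong $C^1$-topology.
\item[c)] Let $\mathscr V$ be the sheaf of sections of class $\E$ of a vector bundle of class $\E$ over $\Omega$. Then $H^j(\Omega,\mathscr V)=0$ for all $j\geq1$.
\end{itemize}
\end{corollary}

\begin{proof}
For a), pull back the euclidean metric by a closed embedding. For b), approximate a smooth section by a map $s:\Omega\to Z$ of class $\E$. Then $\pi\circ s$ is a diffeomorphism of class $\E$ close to the identity, and $s\circ(\pi\circ s)^{-1}$ is the required section.

An element of $H^1(\Omega,\mathscr V)$ defines an affine bundle of class $\E$. This bundle has a smooth section, hence by b) a section of class $\E$, so the element is zero. Thus $H^1(U,\mathscr V)=0$ for every open $U\subseteq\Omega$. If $\mathscr V$ is embedded into a flabby sheaf $\mathscr G$, it follows that $\mathscr G(U)\to(\mathscr G/\mathscr V)(U)$ is onto for all $U$. Hence $\mathscr G/\mathscr V$ is flabby, and the higher groups vanish too.
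\end{proof}

\begin{remark}
Stability under differentiation, composition, and inversion alone does not imply Theorem \ref{embedding}. The analytic algebraic functions form a quasianalytic class with these properties, and $\R/\Z$ is a manifold of this class, but every periodic algebraic function is constant.
\end{remark}

\section{Dynamics of weighted composition operators on spaces of ultradifferentiable functions}\label{dynamics section}

\textbf{General assumption.} In this section $\E$ is $\E_{(\omega)}$ or $\E_{\{\omega\}}$ with $\omega$ as in (W), and $X\subseteq\R^d$ is open and non-empty. By $\E(X)$ we denote the space of complex valued functions of class $\E$ on $X$ with its usual locally convex topology. We assume that $w\in\E(X)$ and that $\psi:X\to X$ is of class $\E$, so that $C_{w,\psi}$ is a continuous operator on $\E(X)$. We call $(w,\psi)$ \emph{non-degenerate} if $w$ has no zeros, $\psi$ is injective, and $\det D\psi$ has no zeros.\\

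We shall use the following known facts.
\begin{itemize}
\item[(K1)] $\E(X)$ is webbed and ultrabornological, so the closed graph theorem applies. It is the projective limit of the spaces $\E(U)$ with $U\subseteq X$ open and relatively compact \cite[Proposition 5.1]{Kalmes}.
\item[(K2)] Entire functions are dense in $\E(X)$ \cite[Proposition 3.2]{HM}.
\item[(K3)] $C_{w,\psi}$ is mixing if and only if $(w,\psi)$ is non-degenerate and $\psi$ is strong run-away. It is transitive if and only if $(w,\psi)$ is non-degenerate and every compact $K\subseteq X$ is disjoint from $\psi^m(K)$ for some $m\geq1$ \cite[Theorems 5.2 and 5.3]{Kalmes}.
\end{itemize}
Birkhoff's operator on $\mathscr H(\C^N)$ is $h\mapsto h(\,\cdot+(1,0,\ldots,0))$. A Borel measure has \emph{full support} if it is positive on all non-empty open sets.

\begin{theorem}\label{dynamics}
\hspace{2em}
\begin{itemize}
\item[a)] For $C_{w,\psi}$ on $\E(X)$ the following are equivalent.
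\begin{itemize}
\item[i)] $C_{w,\psi}$ is mixing.
\item[ii)] $C_{w,\psi}$ is chaotic.
\item[iii)] $C_{w,\psi}$ has an ergodic invariant Borel probability measure with full support.
\item[iv)] $C_{w,\psi}$ is a quasi-factor of Birkhoff's operator on some $\mathscr H(\C^N)$.
\item[v)] $(w,\psi)$ is non-degenerate and $\psi$ is strong run-away.
\item[vi)] $(w,\psi)$ is non-degenerate and $\sigma\circ\psi=\sigma+1$ for some real valued $\sigma\in\E(X)$.
\end{itemize}
\item[b)] If these conditions hold, then $C_{w,\psi}$ is frequently hypercyclic, and it is strongly mixing with respect to a Borel probability measure with full support. Moreover, for every $\lambda\in\C\setminus\{0\}$ the operator $C_{w,\psi}-\lambda$ is surjective and not injective.
\end{itemize}
\end{theorem}

We prepare the proof with two propositions. The first one is where Theorem \ref{embedding} enters.

\begin{proposition}\label{orbit space}
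Let $(w,\psi)$ be non-degenerate and let $\psi$ be strong run-away. Write $x\sim x'$ if one of the two points is the image of the other under some $\psi^m$, $m\in\N_0$.
\begin{itemize}
\item[a)] $\Omega_\psi:=X/\!\sim$ is an $\E$-manifold in such a way that the quotient map $\pi:X\to\Omega_\psi$ is a local diffeomorphism of class $\E$.
\item[b)] $C_{w,\psi}-\lambda$ is surjective on $\E(X)$ for every $\lambda\neq0$.
\item[c)] There are finitely many fixed points of $C_{w,\psi}$ in $\E(X)$ without a common zero.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\psi$ is injective, $\sim$ is an equivalence relation. Since $\psi$ is continuous and open, $\pi$ is open. The relation is the union of the graphs of the $\psi^m$ and their transposes. This union is locally finite in $X\times X$ because $\psi$ is strong run-away, so it is closed. Therefore $\Omega_\psi$ is Hausdorff, and it is second countable. A strong run-away map has no periodic points, so each point has a neighborhood $V$ with $\psi^m(V)\cap V=\emptyset$ for all $m\geq1$. The maps $(\pi_{|V})^{-1}$ form an atlas whose changes of charts are locally iterates of $\psi$ or their inverses. This proves a).

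For $\lambda\neq0$ and $g\in\E(X)$ consider
$$\Psi:X\times\C\to X\times\C,\qquad\Psi(x,v):=\Big(\psi(x),\frac{\lambda v+g(x)}{w(x)}\Big).$$
Part a) applies to $\Psi$. As $\Psi$ is an affine bijection between fibers, $\Omega_\Psi\to\Omega_\psi$ is an affine bundle of class $\E$. Its sections correspond to the functions $f:X\to\C$ whose graph is mapped into itself by $\Psi$, that is, to the solutions of $w\cdot(f\circ\psi)=\lambda f+g$. A smooth section exists by a partition of unity, so b) follows from Corollary \ref{sections} b).

For $\lambda=1$ and $g=0$ we obtain a complex line bundle. Like every line bundle over a manifold, it has finitely many smooth sections without a common zero. Sufficiently close sections of class $\E$ have no common zero either, which proves c).
\end{proof}

The second proposition only concerns continuous functions, so it can be used for other function spaces as well.

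\begin{proposition}\label{measure}
Let $w:X\to\C\setminus\{0\}$ and $\psi:X\to X$ be continuous, and assume that no orbit of $\psi$ is relatively compact in $X$. If $C_{w,\psi}$ has an invariant Borel probability measure $\mu$ with full support on $C(X)$, then $\psi$ is strong run-away.
\end{proposition}

\begin{proof}
Otherwise there are $x_j\to x$ in $X$ and $m_j\to\infty$ with $\psi^{m_j}(x_j)\to y\in X$. Let $B_0\subseteq X$ be a closed ball about $y$. The function
$$H(z,t):=\int\frac{|f(z)|}{t+|f(z)|}\,d\mu(f)\qquad(z\in X,\ t>0)$$
is continuous and positive, and it decreases strictly to $0$ as $t\to\infty$. Choose $\varepsilon>0$ with $H(\cdot,1)>\varepsilon$ on $B_0\cup\{x\}$. Let $V$ be the open set of all $z$ with $H(z,t)>\varepsilon$ for some $t$. The equation $H(z,G(z))=\varepsilon$ defines a continuous function $G:V\to(0,\infty)$. By invariance of $\mu$ we have $H(z,t)=H(\psi(z),t/|w(z)|)$. Hence $\psi(V)\subseteq V$ and $G=|w|\cdot(G\circ\psi)$. So the functions $f^*:=|f|/G$ on $V$ satisfy
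$$(C_{w,\psi}f)^*=f^*\circ\psi.$$

We claim the following. \emph{Let $B\subseteq B_0$ be a closed ball about $y$ and let $B'$ be the concentric closed ball of half the radius. Then each $z\in V$ has an open neighborhood $U_z$ such that, for every $m$, the set $\psi^m(U_z)$ lies in $B$ if it meets $B'$.}

Indeed, the set
$$O:=\{f\in C(X);\ f^*<1\mbox{ on }B',\ f^*>2\mbox{ on }\partial B\}$$
is open and non-empty, so $\mu(O)>0$. Let $U_z\subseteq V$ be an open ball about $z$ which is so small that the oscillation of $f^*$ on $U_z$ exceeds $1$ with probability less than $\mu(O)$. By invariance the same holds for the oscillation on $\psi^m(U_z)$. So this set cannot meet both $B'$ and $\partial B$. As it is connected, the claim follows.

The claim for $B=B_0'$ and $z=x$ shows that $\psi^{m_j}(x)\in B_0'$ for large $j$. Let $K$ be the intersection of $B_0$ with the closure of the orbit of $x$, and apply the claim to $B=B_0$ and $z\in K$. The set $U_z$ contains a point of the orbit of $x$, so $\psi^{m_z}(U_z)\subseteq B_0$ for some $m_z\geq1$. Finitely many $U_z$ cover $K$. Hence there is $L$ such that, after each visit to $B_0$, the orbit of $x$ returns to $B_0$ within $L$ steps. The orbit thus eventually stays in the compact set $\bigcup_{l\leq L}\psi^l(B_0)$, a contradiction.
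\end{proof}

\begin{proof}[Proof of Theorem \ref{dynamics}]
By (K3), i) and v) are equivalent. Condition vi) implies v), because $\sigma\circ\psi^m=\sigma+m$ and $\sigma$ is bounded on compact sets. If v) holds, we apply Proposition \ref{orbit space} b) to $C_{1,\psi}$ to solve $f\circ\psi-f=1$, and $\sigma:=\operatorname{Re}f$ gives vi).

Next we show that v) and vi) imply iv). By Theorem \ref{embedding} there is an embedding $\iota_0:\Omega_\psi\to\R^{2d+1}$ of class $\E$. The map
$$\iota:=(\sigma,\iota_0\circ\pi):X\to\R^{2d+2}$$
is an injective immersion of class $\E$, and $\iota\circ\psi=\iota+(1,0,\ldots,0)$. Let $u_1,\ldots,u_m$ be fixed points as in Proposition \ref{orbit space} c). Denoting the last $m$ variables by $t_1,\ldots,t_m$, we define
$$J:\mathscr H(\C^{2d+2}\times\C^m)\to\E(X),\qquad(Jh)(x):=\sum_{j=1}^mu_j(x)\,\partial_{t_j}h(\iota(x),0).$$
This map is continuous by the closed graph theorem. Since $u_j=w\cdot(u_j\circ\psi)$, it intertwines Birkhoff's operator and $C_{w,\psi}$. Its range consists of all sums $\sum_ju_j\cdot(h_j\circ\iota)$ with entire $h_j$.

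To see that the range is dense, let $f\in\E(X)$ and let $U\subseteq X$ be open and relatively compact. Then $\iota_{|U}$ is an embedding. By Remark \ref{standard facts} iii) there are an open set $Y\supseteq\iota(U)$ and a map $r:Y\to U$ of class $\E$ with $r\circ\iota=\id$ on $U$. On $U$ we have
$$f=\sum_ju_j\cdot(g_j\circ\iota),\qquad\mbox{where}\quad g_j:=\frac{f\,\overline{u_j}}{\sum_l|u_l|^2}\circ r\in\E(Y).$$
The maps $\E(Y)\to\E(U)$, $g\mapsto u_j\cdot(g\circ\iota)$, are continuous by the closed graph theorem. By (K2) we can approximate the $g_j$ by entire functions. So $f_{|U}$ is approximated in $\E(U)$ by restrictions of elements of the range of $J$. By (K1) this proves iv).

Birkhoff's operator is mixing and chaotic \cite{GS}, see also \cite{GP}. It is also frequently hypercyclic, and strongly mixing with respect to a Gaussian measure with full support \cite{MPS}. These properties pass to quasi-factors, the measure being replaced by its image under $J$. Hence iv) implies i), ii), iii), and the first assertion of b).

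Now assume ii) or iii). In both cases $C_{w,\psi}$ is transitive. By (K3), $(w,\psi)$ is non-degenerate and no orbit of $\psi$ is relatively compact. The inclusion of $\E(X)$ into the separable Fr\'echet space $C(X)$ is continuous and has dense range. In case iii), the image of the given measure is therefore an invariant probability measure with full support on $C(X)$. In case ii) we choose a sequence of periodic points which is dense in $C(X)$. If $\mu_k$ is the uniform distribution on the orbit of the $k$-th point, then $\sum_{k\geq1}2^{-k}\mu_k$ is such a measure. Proposition \ref{measure} gives v), which completes the proof of a).

It remains to consider $C_{w,\psi}-\lambda$ for $\lambda=e^c$, $c\in\C$. This operator is surjective by Proposition \ref{orbit space} b). Its kernel contains the functions $e^{c\sigma}u_j$, which are not all zero.
\end{proof}

\begin{example}
Let $\psi$ be a diffeomorphism of $\R$ of class $\E$ without fixed points. Then $\psi$ is strong run-away and $\Omega_\psi$ is a circle. By Theorem \ref{embedding} c) there is a diffeomorphism $\Omega_\psi\to\R/\Z$ of class $\E$. Up to a change of sign, it lifts to a diffeomorphism $\sigma$ of $\R$ of class $\E$ with $\sigma\circ\psi=\sigma+1$. Thus $\psi$ is conjugate to a translation within its class, and it is the time-one map of the flow $(t,x)\mapsto\sigma^{-1}(\sigma(x)+t)$ of class $\E$.
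\end{example}

Proposition \ref{measure} needs an invariant measure, and our arguments do not produce one from a single frequently hypercyclic function. This leaves the following question.

\begin{problem}
Characterize, in terms of $w$ and $\psi$, the frequently hypercyclic weighted composition operators on $\E(X)$. For which $X$ are all of them mixing?
\end{problem}

\end{document}
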